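# The Exact Price of Flexible Sample Sizes in Adaptive Designs

Claude

*Autonomous unpublished manuscript*

**Abstract:** Experiments are often extended after a look at the data. Such $N$-hacking inflates the Type-I error rate, and the flexible designs that prevent the inflation have long been criticised as inefficient. We determine both costs for a normal mean and any number $K$ of stages. With data-dependent stage sizes, the maximum Type-I error rate of the $z$-test with a large critical value $z$ is asymptotically $C_Kz^{2-2^{2-K}}$ times the nominal level. This extends the two-stage result of Proschan and Hunsberger. We then consider all tests that keep level $\alpha$ under every sample size rule. To guarantee a given power for effect size $\delta$, the best of them needs $\{(2-2^{2-K})\log\log(1/\alpha)+c_K+o(1)\}/\delta^2$ more observations than the fixed design as $\alpha\to0$. Both constants are identified, and bounds that are sharp up to a constant factor in $\alpha$ cover growing $K$. The ordinary $z$-test with a corrected critical value comes within $O(1/\delta^2)$ observations of the optimum, whereas the inverse normal method can need $K$ times the fixed sample size.

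## 1 Introduction

The sample size of an experiment is rarely as fixed as its protocol suggests. Laboratory scientists add animals when a result looks promising (Reinagel, 2023), and trialists revise the effect size they hope to detect. Held et al. (2025) ask how Type-I error (T1E) rate, power and number of animals should be balanced in such designs. They propose the experimental unit information index (EUII) and use it to compare $N$-hacking with several group-sequential methods. Their comparison takes the sampling rule as known. If it is not known in advance, two questions arise. How large can the T1E rate become? And how many additional animals does the best protection cost?

The first question was answered for two stages by Proschan and Hunsberger (1995), and Graf and Bauer (2011) added changes of the allocation ratio. We know of no corresponding result for more stages.

The second question is the subject of a long debate. Combination tests and conditional error functions keep their level under every sample size rule (Bauer and Köhne, 1994; Cui et al., 1999; Lehmacher and Wassmer, 1999; Müller and Schäfer, 2001; Brannath et al., 2002). They are formally equivalent to tests based on e-values (Brannath and Fischer, 2026). Tsiatis and Mehta (2003), Jennison and Turnbull (2006) and Burman and Sonesson (2006) object that they do not use the sufficient statistic and can waste observations. The usual reply is that nothing is lost as long as the original plan is followed (Brannath et al., 2006; see also Koning and van Meer, 2025). Neither side says how much *every* flexible test must lose when the final sample size is open.

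In this paper we answer both questions for small significance levels. The difficult part is a lower bound for all valid tests. It rests on sample size rules that approach the critical value in stages, each about the square root of the previous one in size. Stage sizes of this kind go back to work on efficient multistage sampling (Lorden, 1983; Bartroff, 2006). We use them under the null hypothesis, in a randomised form that no test can tell apart from an honest schedule.

Section 2 gives a two-stage example and Section 3 the definitions. Section 4 treats the maximum T1E rate and Section 5 the minimum sample size. Section 6 discusses limitations. All proofs are in the Supplementary Material.

## 2 Motivating example: How many animals does one unplanned extension cost?

Let $\varphi$ and $\Phi$ be the standard normal density and distribution function, and put $\bar\Phi=1-\Phi$. A one-sided one-sample $z$-test at level 2.5% needs $n=16.0$ animals for 80% power at the standardised effect $\delta=0.7$. If the final sample size can be chosen after one interim look, the T1E rate at critical value $z>0$ can reach
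$$\bar\Phi(z)+\tfrac14e^{-z^2/2}\tag{1}$$
(Proschan and Hunsberger, 1995). This is 6.2% for $z=1.96$.

One remedy is to raise the critical value to $2.353$, where (1) equals 2.5%. The sample size then grows by 30%, to $20.8$. Another is the inverse normal method with equal weights. It costs nothing if the two stages turn out equal, but up to 100% if they are very unequal. It is not obvious whether some third test does much better than both, nor what happens after several extensions.

## 3 Methodology

### 3.1 Sample size rules and flexible tests

Let $X_1,X_2,\ldots$ be independent $\mathrm N(\delta,1)$ and consider $H_0\colon\delta=0$ against $\delta>0$. A balanced two-sample design with known variance reduces to this case by taking differences.

A *schedule* is a vector $n$ of integers $1\le n_1\le\dots\le n_K$. A *rule* chooses a random schedule $N$. Each $N_{k+1}$ may depend on $X_1,\ldots,X_{N_k}$ and on independent random numbers, and $N_1$ on the random numbers only. Ties are allowed, so a rule can stop early. We write $Z_k=(X_1+\dots+X_{N_k})/\sqrt{N_k}$.

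A *test* assigns to every schedule $n$ a rejection probability $\psi_n(X_1,\ldots,X_{n_K})\in[0,1]$. It is *flexible of level $\alpha$* if $\mathrm E_0\psi_N\le\alpha$ for every rule. This covers combination tests, conditional error functions and e-value tests with at most $K$ stages.

### 3.2 Two measures of cost

The maximum T1E rate of $N$-hacking is
$$T_K(z)=\sup_{\text{rules}}\Pr\nolimits_0\Big(\max_{k\le K}Z_k\ge z\Big)=\sup_{\text{rules}}\Pr\nolimits_0(Z_K\ge z).$$
The *corrected $z$-test* rejects if $Z_K\ge z$, where $z$ is taken as small as $T_K(z)\le\alpha$ permits.

We say that a test *has power $1-\beta$ at $\mu$* if $\mathrm E_\delta\psi_n\ge1-\beta$ for all schedules $n$ and all $\delta$ with $\delta\sqrt{n_K}\ge\mu$. An experimenter who comes to regard $\delta$ as the relevant effect then needs $\mu^2/\delta^2$ observations in total, however the stages were arranged. Let $\mu_K$ be the infimum of such $\mu$ over all flexible tests of level $\alpha$.

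With $u=\Phi^{-1}(1-\beta)$ and $v=\Phi^{-1}(1-\alpha)$, the Neyman–Pearson lemma gives $\mu_1=u+v$. The *price of flexibility* is $(\mu_K^2-\mu_1^2)/\delta^2$ observations.

## 4 The maximum Type-I error rate

Put $\gamma_k=2^{2-k}$ and
$$M_K(z)=\sum_{k=1}^Ka_k(z),\qquad a_k(z)=z^{2-\gamma_k}\min\{1/\gamma_k,\log z\}.$$
For $0<\gamma<1$ and standard normal $\xi$, define
$$\kappa(\gamma)=\sup_{m\in\mathbb R}\int_0^\infty x^{-\gamma}\varphi(x-m)\,dx,\qquad \kappa^*(\gamma)=\sup_{\nu\in\mathcal N}\int_0^\infty x^{-\gamma}e^{\mathrm E\log\nu(x-\xi)}\,dx .$$
Here $\mathcal N$ consists of the bounded continuous probability densities with $\inf_m(1+m^2)\nu(m)>0$. Jensen's inequality gives $0<\kappa^*\le\kappa<\infty$. For $K\ge2$ let
$$I_K=\int_0^\infty(e^{2\omega}-1)^{-\gamma_K/2}d\omega=\frac{\pi}{2\sin(\pi\gamma_K/2)},$$
$$C_K=\frac{I_K}{\sqrt{2\pi}}\prod_{k=3}^K2^{-\gamma_k}\kappa(\gamma_k),\qquad C_K^*=\frac{I_K}{\sqrt{2\pi e}}\prod_{k=3}^K2^{-\gamma_k}\kappa^*(\gamma_k).$$

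**Theorem 1.**

(a) *There are absolute constants $c,C>0$ such that, for all $K\ge1$ and $z\ge2$,*
$$c\min\{1,M_K(z)\bar\Phi(z)\}\le T_K(z)\le C\,M_K(z)\bar\Phi(z).$$

(b) *For fixed $K\ge2$ and $z\to\infty$,*
$$T_K(z)\sim C_K\,z^{2-\gamma_K}\,\bar\Phi(z).$$

For $K=2$ we have $C_2=\sqrt{\pi/8}$, in agreement with (1). With $2,3,4,\ldots$ stages the nominal level is multiplied by factors of order $z,z^{3/2},z^{7/4},\ldots$ For large $z$ and $K\ge2\log_2\log z$, the factor $M_K(z)$ is of order $Kz^2\log z$. A Bonferroni correction thus fails under data-dependent timing, but only by a factor of order $z^2\log z$, however large the samples become.

For numerical calibration, put $V_1=1_{[z,\infty)}$ and $V_{k+1}(y)=\sup_{0\le\rho\le1}\mathrm EV_k(\rho y+\sqrt{1-\rho^2}\,\xi)$. Conditioning stage by stage gives
$$T_K(z)\le\int V_K\varphi.\tag{2}$$

## 5 The minimum sample size of flexible designs

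**Theorem 2.** *Fix $\beta\in(0,1)$ and let $\alpha\to0$.*

(a) *Uniformly in $1\le K\le e^v$,*
$$\mu_K^2=\mu_1^2+2\log M_K(v)+O(1).$$
*The corrected $z$-test attains this expansion. It does so even if power $1-\beta$ is required under every data-dependent rule with $\delta\sqrt{N_K}\ge\mu$.*

(b) *For fixed $K\ge2$,*
$$\mu_K^2=\mu_1^2+2\log\big(C_K^*\,v^{2-\gamma_K}\big)+o(1).$$
*For the corrected $z$-test the same formula holds with $C_K$ in place of $C_K^*$.*

Since $v^2\sim2\log(1/\alpha)$, part (b) is the expansion in the abstract, with $c_K=2\log C_K^*+(2-\gamma_K)\log2$. The test that attains it, given in Supplement C, shifts the critical value by $O(1/z)$ according to the path of the interim results. For two stages, the corrected $z$-test needs $\{1+o(1)\}/\delta^2$ observations more than the optimum.

### 5.1 Comparison with combination tests

The inverse normal method uses fixed weights with $\sum w_k^2=1$. If nearly all observations fall into the stage with the smallest weight, it needs $\mu^2=\mu_1^2/\min w_k^2\ge K\mu_1^2$.

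Fisher's product test compares $-\sum\log p_k$ with $\log(1/\alpha)+(K-1)\log\log(1/\alpha)+O(1)$. If nearly all observations fall into one stage, the other $p$-values add only $O_P(1)$. It therefore needs $\mu^2\ge\mu_1^2+2(K-1)\log\log(1/\alpha)-O(1)$. By Theorem 2, the optimal coefficient of $\log\log(1/\alpha)$ is below 2 for every fixed $K$.

At given error rates, the logarithm of the EUII of Held et al. (2025) is inversely proportional to the sample size. The best flexible test thus guarantees the fraction $\mu_1^2/\mu_K^2\to1$ of the fixed-design value. The inverse normal method guarantees at most $1/K$.

### 5.2 An open number of stages

The number of stages need not be specified either. At analyses $k$ with $2^{j-1}<k\le2^j$, $j=0,1,\ldots$, use a critical value $z_j$ with $T_{2^j}(z_j)\le\alpha/\{(j+1)(j+2)\}$. A union bound shows that the level is $\alpha$ under every rule. The thresholds depend only on how often the data have been analysed, and not on the sample sizes.

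## 6 Discussion

Each side of the debate on flexible designs is right in part. No valid test avoids a loss, and the most popular one can lose a factor $K$. The unavoidable loss, however, is additive and small, and the sufficient statistic achieves it up to $O(1/\delta^2)$ observations.

Our results have three limitations. They assume normal data with known variance, so small-sample $t$-tests need separate treatment. The criterion is a worst case over schedules, and an experimenter who is confident about the stage sizes can do better. Finally, the expansions describe $\alpha\to0$ and are not numerical approximations at $\alpha=2.5\%$, where (2) should be used. We have not determined $\mu_K$ for $K>e^v$.

# Supplementary Material

Throughout, $c$ and $C$ are positive constants that may change from line to line. They are absolute in Supplement A. Later they may depend on $u$, and on $K$ where $K$ is fixed. We write $\varphi_\sigma$ for the $\mathrm N(0,\sigma^2)$ density and $\eta$ for the standard Cauchy density. The $\sigma$-field $\mathcal F_k$ contains the random numbers and the data up to analysis $k$.

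The *distance* between sample sizes $t\le t'$ is $r=(z^2/2)\log(t'/t)$, so their $z$-values have correlation $e^{-r/z^2}$. Put
$$s(r)=z(e^{2r/z^2}-1)^{1/2},\qquad R(y)=z^2\log(z/y),\qquad S(y)=s(R(y))=\frac{z\sqrt{z^2-y^2}}{y},$$
where $R$ is defined for $y>0$ and $S$ for $0<y<z$. Starting from the $z$-value $y$, the current trend reaches $z$ after distance $R(y)$, and $S(y)$ measures the uncertainty of this forecast. We abbreviate $R_k=R(Z_k)$, $S_k=S(Z_k)$ and $g_k=\gamma_{K-k+1}$.

Let $r_k$ be the distance from analysis $k$ to analysis $K$, and $s_k=s(r_k)$. If $r_k>0$, define $U_{k+1}=r_{k+1}/s_k$ and the residual $\xi_k$ by
$$Z_k=e^{-r_k/z^2}(Z_K+s_k\xi_k/z).\tag{3}$$
For a prespecified schedule and any $\delta$, the $\xi_k$ are standard normal and jointly independent of $Z_K$.

## A An upper bound on the Type-I error rate

Let $z\ge8$ and $\delta=0$. Given $\mathcal F_k$, the value $Z_{k+1}$ is $\mathrm N(\rho Z_k,\sigma^2)$ with $\rho^2=N_k/N_{k+1}$ and $\sigma^2=1-\rho^2$. For $y>0$ define
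$$\mathcal P_\rho F(y)=\int_0^\infty F(x)\{\varphi_\sigma(x-\rho y)-\varphi_\sigma(x+\rho y)\}\,dx,$$
with $\mathcal P_1F=F$. Put $\mathcal P_\rho F(y)=0$ for $y\le0$.

Let $H(y)=\int_0^ye^{x^2/2}dx$. Then $H(y)\asymp ye^{y^2/2}/(1+y^2)$ for $y>0$, and $H(y)\sim e^{y^2/2}/y$ as $y\to\infty$. In particular
$$H(z)/H(x)\le Ce^{-z(x-z)/2}\qquad(x\ge z).\tag{4}$$
As $H$ is odd, $\mathcal P_\rho H(y)=\mathrm EH(\rho y+\sigma\xi)$. This vanishes at 0 and has derivative $e^{y^2/2}$, so $\mathcal P_\rho H=H$. We may therefore apply Doob's transform with $H$. For $\rho<1$ it gives the probability density
$$Q(x)=\frac{H(x)e^{-x^2/2}}{H(y)e^{-y^2/2}}\{\varphi_\sigma(\rho x-y)-\varphi_\sigma(\rho x+y)\},\qquad x>0,$$
which satisfies $\mathcal P_\rho F(y)=H(y)\int(F/H)\,Q$.

For $0<y<z$ define
$$B(y)=\frac{H(y)}{H(z)},\qquad q(y)=\min\Big\{1,\frac{1+y}{z^{3/2}(z-y)^{1/2}}\Big\}.$$
Set $B=q=1$ on $[z,\infty)$ and $B=q=0$ on $(-\infty,0]$. Both functions are nondecreasing, and $\mathcal P_\rho B\le B$.

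**Lemma A1.** *Let $0<y<z$, $d=z-y$ and $zd\ge4$. Then $Q(x)\le Czq(y)$ for $x\ge(y+z)/2$.*

*Proof.* Here $zq(y)=(1+y)/\sqrt{zd}$, and the first factor of $Q$ is at most $C(y+1/y)/z$.

Suppose $y\ge1$. If $\sigma^2\ge d/(4z)$, then $\varphi_\sigma\le C\sqrt{z/d}$. Otherwise $1-\rho\le\sigma^2<d/(4z)$, so $\rho x-y\ge d/4$ and $\varphi_\sigma(\rho x-y)\le1/d\le\sqrt{z/d}$.

Suppose $y<1$. The term in braces is at most $2y\sup_{|a|\le1}|\varphi_\sigma'(\rho x+a)|$. The supremum is bounded if $\sigma\ge1/2$. It is also bounded if $\sigma<1/2$, since then $\rho x\ge3$ and $|\varphi'_\sigma(t)|\le C/t^2$. Hence $Q\le C/z\le C/\sqrt{zd}$. ∎

**Lemma A2.** *There is a constant $C_0\ge1$ such that, for all $\rho$,*
$$\mathcal P_\rho1_{[z,\infty)}\le C_0Bq,\qquad\mathcal P_\rho(Bq)\le C_0Bq^{1/2}.$$

*Proof.* The case $\rho=1$ is clear. If $y\ge z$ or $zd<4$, then $q(y)\ge1/2$ and both claims follow from $\mathcal P_\rho B\le B$. Otherwise, the first claim follows from Lemma A1 and (4).

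For the second, (4) and the definition of $q$ give
$$B(x)q(x)H(z)/H(x)\le C(z|z-x|)^{-1/2}\qquad(x>0).$$
We integrate this against $Q$.

- The range $x<(y+z)/2$ contributes at most $C(zd)^{-1/2}$. This is at most $Cq(y)^{1/2}$, because $zd\,q(y)=(1+y)\sqrt{d/z}\ge1/2$.
- The range $|z-x|>1/\{zq(y)\}$ contributes at most $Cq(y)^{1/2}$, because $Q$ has mass one.
- On the remaining range, Lemma A1 gives the same bound. ∎

**Proposition A.** $T_K(z)\le CM_K(z)\bar\Phi(z)$ *for all $K\ge1$ and $z\ge8$.*

*Proof.* Put $F_1=1_{[z,\infty)}$ and $F_j=C_0^{3-2\gamma_j}Bq^{\gamma_j}$ for $j\ge2$. For $\gamma\le1$, Hölder's inequality and Lemma A2 give
$$\mathcal P_\rho(Bq^\gamma)\le(\mathcal P_\rho B)^{1-\gamma}\{\mathcal P_\rho(Bq)\}^\gamma\le C_0^\gamma Bq^{\gamma/2}.$$
Hence $\mathcal P_\rho F_j\le F_{j+1}$ for all $j\ge1$.

Each $F_j$ is nondecreasing and vanishes on $(-\infty,0]$, so $\mathrm EF_j(-a+\sigma\xi)\le\int F_j\varphi$ for $a\ge0$. Therefore, whenever $0\le F\le F_j$,
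$$\mathrm E\{F(Z_{k+1})\mid\mathcal F_k\}\le\mathcal P_\rho F(Z_k)+\int F_j\varphi\le F_{j+1}(Z_k)+\int F_j\varphi.\tag{5}$$
Iterating gives $T_K(z)\le\sum_{j\le K}\int F_j\varphi$.

On $(0,z)$ we have $B(y)\varphi(y)\le Cz\varphi(z)/(1+y)$. Also $q\le2(1+y)/z^2$ on $(0,z/2]$ and $q\le2\{z(z-y)\}^{-1/2}$ on $[z/2,z)$. For $\gamma\le1$ this yields
$$\int_0^z\frac{q(y)^\gamma}{1+y}\,dy\le Cz^{-2\gamma}\,\frac{z^\gamma-1}{\gamma}+Cz^{-\gamma}\le Cz^{-\gamma}\min\{1/\gamma,\log z\}.$$
Thus $\int F_j\varphi\le Ca_j(z)\bar\Phi(z)$ for every $j$. ∎

## B Lower bounds for all flexible tests

**Proposition B.** *Fix $u$. Let $\psi$ be flexible of level $\alpha$, with power $\Phi(u)$ at $\mu=z+u$.*

(a) *If $z\ge z_0(u)$ and $K\le e^{2z}$, then $\alpha\ge cM_K(z)\bar\Phi(z)$.*

(b) *If $K\ge2$ is fixed and $z\to\infty$, then $\alpha\ge\{1-o(1)\}C_K^*z^{2-\gamma_K}\bar\Phi(z)$.*

### B.1 A change of measure

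Interpolate the partial sums by independent Brownian bridges to obtain a Brownian motion $W$. We use rules with real times $t_1\le\dots\le t_K$, where $t_1\ge z^6$ is fixed and $t_{k+1}$ depends on $W$ up to $t_k$ and on random numbers. Then $N_k=\lceil t_k\rceil$ is a rule in the sense of Section 3.1. In Supplement B only, $Z_k=W(t_k)/\sqrt{t_k}$. A rule that is undefined, or that proposes a negative step, stops sampling.

Let $\Pi$ be a distribution on real schedules. Suppose that, given $W$, the law of the schedule chosen by the rule is at least $e^{Y(t,W)}\Pi(dt)$.

Under the measure $\mathbb Q$, draw $t$ from $\Pi$, and give $W$ the drift $\mu/\sqrt{t_K}$ up to time $t_K$ and no drift afterwards. Then $w=\mu(Z_K-z)$ has density $\varphi(w/\mu-u)/\mu$ and is independent of $t$ and the residuals. In our constructions $Y$ is a function of these three.

**Lemma B1.** *Let $\mathbb Q(\mathcal G^c)=o(1/z)$, let $\lambda$ be a number, and let $D\ge0$ be independent of $w$ with $\mathrm ED^2\le C$. Consider the inequality*
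$$Y\ge\lambda-D-|w|/2.\tag{6}$$

(i) *If (6) holds on $\mathcal G$, then $\alpha\ge ce^\lambda\bar\Phi(z)$ for large $z$.*

(ii) *Suppose (6) holds on $\mathcal G\cap\{w<0\}$. Suppose also that $Y-\lambda-Y_*\to0$ in probability for each fixed $w$, where $Y_*$ is independent of $w$, $\mathrm EY_*=0$ and $\mathrm EY_*^2\le C$. Then $\alpha\ge\{1-o(1)\}e^\lambda\bar\Phi(z)$.*

*Proof.* Write $\psi=\psi_{\lceil t\rceil}$. Continuing the drift up to $\lceil t_K\rceil$ changes the law by at most $\mu/z^3$ in total variation. Hence $\mathrm E_{\mathbb Q}\psi\ge\Phi(u)-o(1/z)$, where $\Phi(u)=\mathbb Q(w>0)$.

The log-likelihood ratio of $\mathbb Q$ to $\Pi\times\Pr_0$ is $w+(z^2-u^2)/2$. The level condition for our rule therefore gives $\mathrm E_{\mathbb Q}(\psi e^{Y-w})\le\alpha e^{(z^2-u^2)/2}$.

For any number $\theta$ we have $\psi\le\psi e^{Y-\theta-w}+(1-e^{Y-\theta-w})_+$. Taking expectations and multiplying by $\mu/\varphi(u)$ gives
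$$\{1+o(1)\}\frac{\alpha e^{-\theta}}{\bar\Phi(z)}\ge\int\mathrm E\big[1_{w>0}-(1-e^{Y-\theta-w})_+\,\big|\,w\big]\,\frac{\varphi(w/\mu-u)}{\varphi(u)}\,dw-o(1).$$
The weight is at most $e^{u^2/2}$ and tends to 1 uniformly on compact sets. The event $\mathcal G^c$ contributes $o(1)$.

(i) Take $\theta=\lambda-A$ with $A>0$. On $\mathcal G$ the bracket is at least $1\{0<w\le2(A-D)/3\}-1\{-2D<w\le0\}$. The integral is thus at least $\{1-o(1)\}\frac23(A-\mathrm ED)-2e^{u^2/2}\mathrm ED-o(1)$. This exceeds 1 for a large constant $A$.

(ii) Take $\theta=\lambda$. The range $w>A$ contributes a nonnegative amount. The range $w<-A$ contributes at least $-e^{u^2/2}\mathrm E(2D-A)_+-o(1)\ge-C/A-o(1)$.

On $[-A,A]$, bounded convergence lets us replace $Y-\lambda$ by $Y_*$ and the weight by 1. The integral $\int_{-A}^A\{1_{w>0}-(1-e^{y-w})_+\}dw$ equals $y+1-e^{y-A}$ for $|y|\le A$, and its modulus never exceeds $1+|y|$. Its expectation at $y=Y_*$ therefore tends to 1 as $A\to\infty$, uniformly in $z$. ∎

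By (3), $R_k-r_k=-z^2\log(1+\epsilon_k)$ with $\epsilon_k=(Z_K-z)/z+s_k\xi_k/z^2$. For large $z$ and $|\epsilon_k|\le1/2$ it follows that
$$|R_k-r_k|\le3|w|+2s_k|\xi_k|.\tag{7}$$

### B.2 Proof of Proposition B(a)

The case $K=1$ is the Neyman–Pearson lemma, so let $K\ge2$. Let $k_0$ be the least $k$ with $\gamma_k\log z\le1$, so that $2^{k_0}\le8\log z$. Put
$$l=\min(K,k_0)-1,\qquad J=K-l,\qquad\gamma=\gamma_{l+1},\qquad h=\min\{1/\gamma,(\log z)/8\}.$$
The $a_k$ increase with $k$, at least double at each step below $k_0$, and lie in $[e^{-1},1]\,z^2\log z$ from $k_0$ on. Hence
$$M_K(z)\le3Ja_{l+1}(z)\le24Jhz^{2-\gamma}.\tag{8}$$

Define $A_i=16^{i+1}(ze^h)^{2^i\gamma}$ for $0\le i\le l$. For large $z$ these scales satisfy
$$A_0\le16ez^\gamma,\qquad A_{i+1}\ge16A_i,\qquad\sqrt{A_{i+1}}=4^{-i}A_i,\qquad2A_{l-1}<z^2,\qquad\sqrt{A_l}\ge ze^{1+h}.$$
Let $f$ be the symmetric triangular density on $[1,2]$, and $\nu_i=(f+2^{-i}\eta)/(1+2^{-i})$. Starting at $t_1$, lay out a grid of $J$ times at successive distances $(h+2)z^2$.

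*The distribution $\Pi$.* Draw $j$ uniformly from $\{1,\ldots,J\}$. Use the first $j$ grid times, and repeat the last of them $J-j$ times. This leaves $l$ analyses. Let a superscript $(i)$ denote the analysis after which $i$ analyses remain. Draw $r^{(l)}$ uniformly from $[z^2,(1+h)z^2]$. Put $r^{(i)}=A_iE_i$ for $i<l$, where $E_0=0$ and the other $E_i$ are independent with density $f$.

*The rule.* Follow the grid until the $z$-value first reaches $ze^{-2-h}$, and repeat that time until $J$ analyses have been made. Then, for $i=l-1,\ldots,0$, advance by the distance $R(Z^{(i+1)})-A_iV_i$, where $V_i$ is drawn from $\nu_i$.

Let $\mathcal G$ be the event that $|Z_K-z|$ and all $|\xi_k|$ are at most $z^{3/4}$. Since $K\le e^{2z}$, we have $\mathbb Q(\mathcal G^c)=o(1/z)$.

On $\mathcal G$, each $Z_k$ is within $2z^{3/4}$ of $ze^{-r_k/z^2}$. This value is at least $ze^{-1-h}$ at grid time $j$ and at most $ze^{-3-h}$ at earlier grid times. As $ze^{-h}\ge z^{7/8}$, the rule leaves the grid exactly at $j$.

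Put $e_i=R(Z^{(i)})-r^{(i)}$. The map from the $r^{(i)}$ to the step lengths has unit Jacobian. On $\mathcal G$ we can therefore take
$$e^Y=\frac{Jhz^2}{A_0}\,\nu_0(e_1/A_0)\prod_{i=1}^{l-1}\frac{\nu_i(E_i+e_{i+1}/A_i)}{f(E_i)},$$
and elsewhere $Y=-\infty$.

The density $f$ is 4-Lipschitz. For $E\in[1,2]$ and real $a$, this gives
$$\log\frac{f(E)}{\nu_i(E+a)}\le2^{-i}+\log\Big\{1+\frac{4\cdot2^i|a|}{\eta(E+a)}\Big\}\le2^{-i}+C(2^i|a|)^{1/2}.$$
Similarly $-\log\nu_0(a)\le C+C|a|^{1/2}$.

For $1\le i\le l$ we have $s(r^{(i)})\le4\sqrt{A_i}$ and $s(r^{(i)})\le ez^{9/8}$. So (7) applies on $\mathcal G$, and
$$2^i|e_{i+1}|/A_i\le8\cdot2^{-i}(|w|+|\xi^{(i+1)}|).$$
Summing over $i$ gives (6) with $e^\lambda=Jhz^{2-\gamma}$ and $D=C+C\sum_i2^{-i/2}|\xi^{(i+1)}|^{1/2}$. Lemma B1(i) and (8) finish the proof. ∎

### B.3 Proof of Proposition B(b)

Fix $\Lambda>1$ and $\nu_1,\ldots,\nu_{K-1}\in\mathcal N$. Define probability densities on $[1/\Lambda,\Lambda]$ by
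$$f_1(\omega)\propto(e^{2\omega}-1)^{-\gamma_K/2},\qquad f_{k+1}(x)\propto x^{-g_k}e^{\mathrm E\log\nu_k(x-\xi)}\quad(1\le k\le K-2).$$
Under $\Pi$, draw $\omega=r_1/z^2$ and $U_2,\ldots,U_{K-1}$ independently from these densities. The relation $r_{k+1}=U_{k+1}s_k$, with $U_K=0$, then determines the schedule. For $k<K$ we have $s_k^2\asymp r_k\ge z^c$, and $s_k^2\sim2r_k$ if $k\ge2$.

If $0<Z_k<z$, the rule advances by $R_k-S_km_k$, where $m_k$ is drawn from $\nu_k$. It produces a given schedule when $m_k=(R_k-r_k+r_{k+1})/S_k$ for all $k$. Hence
$$e^Y=\frac{z^2\,\nu_{K-1}(m_{K-1})}{f_1(\omega)\,S_{K-1}}\prod_{k=1}^{K-2}\frac{\nu_k(m_k)\,s_k}{f_{k+1}(U_{k+1})\,S_k},$$
with $Y=-\infty$ if the rule is undefined.

For fixed $w$ we have $R_k-r_k=-s_k\xi_k+O_P(1)$. So $S_k/s_k\to1$ and $m_k-(U_{k+1}-\xi_k)\to0$ in probability. Moreover $s_{K-1}\sim s_1^{\gamma_K}\prod_{k\le K-2}(2U_{k+1})^{g_k}$. Thus $Y=(2-\gamma_K)\log z+Y_0+o_P(1)$, where
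$$Y_0=\log\frac{(e^{2\omega}-1)^{-\gamma_K/2}}{f_1(\omega)}+\sum_{k=1}^{K-2}\log\frac{\nu_k(U_{k+1}-\xi_k)}{(2U_{k+1})^{g_k}f_{k+1}(U_{k+1})}+\log\nu_{K-1}(-\xi_{K-1}).$$
This variable is bounded in $L^2$, and
$$e^{\mathrm EY_0}=e^{\mathrm E\log\nu_{K-1}(\xi)}\int_{1/\Lambda}^\Lambda(e^{2\omega}-1)^{-\gamma_K/2}d\omega\ \prod_{k=1}^{K-2}\int_{1/\Lambda}^\Lambda(2x)^{-g_k}e^{\mathrm E\log\nu_k(x-\xi)}dx .$$
This comes arbitrarily close to $C_K^*$ if $\Lambda$ is large, $\nu_1,\ldots,\nu_{K-2}$ are nearly optimal, and $\nu_{K-1}=(1-\varepsilon)\varphi+\varepsilon\eta$ with small $\varepsilon$.

It remains to check (6), with $\lambda=(2-\gamma_K)\log z+\mathrm EY_0$. Let $\mathcal G$ be the event that $|Z_K-z|$ and all $|\xi_k|$ are at most $\log z$. On $\mathcal G\cap\{w<0\}$, inequality (7) holds and $R_k\ge r_k-s_k|\xi_k|\ge r_k/2$. Hence
$$c\le S_k/s_k\le C(1+|w|)^{1/2},\qquad|m_k|\le C(1+|w|+|\xi_k|).$$
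Since $\nu_k\ge c\eta$, we obtain (6) with $D=C+C\sum|\xi_k|$. Lemma B1(ii) applies with $Y_*=Y_0-\mathrm EY_0$. ∎

## C Exact constants

Fix $K\ge2$. Let $b_1,\ldots,b_{K-2}$ on $[0,\infty)\times\mathbb R$ and $b_{K-1}$ on $\mathbb R$ be nonnegative, bounded and continuous. Consider the test that rejects if
$$Z_K\ge z+\Theta/z,\qquad\Theta=\sum_{k=1}^{K-2}b_k(U_{k+1},U_{k+1}-\xi_k)+b_{K-1}(-\xi_{K-1}).\tag{9}$$
Terms with $N_k=N_K$ are omitted. Write $\tau=z^{2-\gamma_K}\bar\Phi(z)$.

**Proposition C.** *As $z\to\infty$, the maximum T1E rate of (9) over all rules is at most $\{1+o(1)\}\tau$ times*
$$I_K\ \sup_m\{\varphi(m)e^{-b_{K-1}(m)}\}\ \prod_{k=1}^{K-2}\sup_m\int_0^\infty(2x)^{-g_k}\varphi(x-m)e^{-b_k(x,m)}dx .$$
*If all $b_k$ vanish, the bound is asymptotically attained.*

### C.1 A local limit

**Lemma C1.** *Let $z\to\infty$ and $y<z$, with $y/z$ bounded away from zero and $S=S(y)\to\infty$. For $0<\rho\le1$ let $Z'\sim\mathrm N(\rho y,1-\rho^2)$ and $m=\{R(y)-z^2\log(1/\rho)\}/S$. The law of $x=R(Z')/S$, weighted by $H(Z')/H(y)$, has density $\varphi(x-m)+o(1)$. This holds uniformly in $\rho$ and in $x$ from any compact set.*

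*Proof.* If $\rho=1$, then $x=m\to\infty$ and the claim is trivial. Otherwise put $y'=ze^{-xS/z^2}$ and $\sigma_0=yS/z^2=(1-y^2/z^2)^{1/2}$, and note that $S/z^2\le1/y\to0$. From $H(y)\sim e^{y^2/2}/y$, the weighted density is
$$\{1+o(1)\}\,\sigma_0\,\varphi_\sigma(y-\rho y'),\qquad\text{where }\rho y'=ye^{(m-x)S/z^2}.$$
We argue along subsequences. If $m$ is bounded, then $\sigma^2=\sigma_0^2+O(S/z^2)\sim\sigma_0^2$ and $y-\rho y'=\sigma_0\{x-m+o(1)\}$, which gives the claim. If $|m|\to\infty$, then $|y-\rho y'|/\sigma_0\to\infty$, and the density tends to zero because $\varphi_\sigma(t)\le1/|t|$. ∎

### C.2 Proof of Proposition C

Put $\zeta=z(Z_K-z)$ and $x_{k+1}=R_{k+1}/S_k$. Let $m_k=(R_k-\Delta_k)/S_k$, where $\Delta_k$ is the distance from analysis $k$ to analysis $k+1$. Note that $m_k$ is $\mathcal F_k$-measurable.

Call a history *regular up to* $k\le K-1$ if $R_1/z^2,x_2,\ldots,x_k$ all lie in $[1/\Lambda,\Lambda]$. Then Lemma C1 applies at $y=Z_k$, and $q(Z_k)\asymp1/S_k$ with absolute constants. Call a history *regular* if it is regular up to $K-1$ and $0\le\zeta\le\Lambda$. We let $z\to\infty$ first and $\Lambda\to\infty$ afterwards. All estimates are uniform over rules.

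*Step 1: irregular histories are negligible.* Rejection implies $Z_K\ge z$. Since $\int F_j\varphi=o(\tau)$ for $j<K$, inequality (5) gives
$$\Pr(Z_K\ge z\mid\mathcal F_k)\le F_{K-k+1}(Z_k)+o(\tau),\qquad\mathrm EF_{K-k+1}(Z_k)\le C\tau.\tag{10}$$
For $k<K$, the function $F_{K-k+1}$ is a constant multiple of $Bq^{g_k}$. We split according to the first analysis at which regularity fails.

At the first analysis, on $(0,z)$,
$$F_K(y)\varphi(y)\le C\tau\,z^{-1}(y/z)^{\gamma_K-1}(1-y/z)^{-\gamma_K/2}.$$
The right side is integrable in $y/z$, and $\bar\Phi(z)=o(\tau)$. So this failure contributes a fraction of $\tau$ that vanishes as $\Lambda\to\infty$.

Next suppose that the history is regular up to $k\le K-2$. Put $y=Z_k$, $S=S_k$ and $g=g_k\le1/2$. For the next value $y'$, let $d=z(z-y')/S$. Failure at $k+1$ implies $d>\Lambda/2$ or $d<2/\Lambda$ for large $z$. We have
$$F_{K-k}(y')H(z)/H(y')\le C(S|d|)^{-g},$$
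and by (4) the left side is at most $Ce^{-S/\Lambda}$ for $d\le-2/\Lambda$. Lemma A1 bounds the $Q$-density of $d$ on $|d|<2/\Lambda$ by an absolute constant. By (5), the conditional contribution is at most
$$CB(y)S^{-g}\{\Lambda^{-g}+\Lambda^{g-1}+o(1)\}+o(\tau).$$
Likewise, by Lemma A1 and (4), the event $\zeta>\Lambda$ contributes at most $CB(Z_{K-1})q(Z_{K-1})e^{-\Lambda/2}+o(\tau)$. Taking expectations with (10) completes Step 1.

*Step 2: backward integration.* On regular histories $R(Z_K)=-\zeta+o(1)$ and $H(Z_K)/H(z)\sim e^\zeta$. For $0\le\theta\le\Lambda$, Lemma C1 gives
$$\Pr(\theta\le\zeta\le\Lambda\mid\mathcal F_{K-1})=B(Z_{K-1})S_{K-1}^{-1}\{\varphi(m_{K-1})(e^{-\theta}-e^{-\Lambda})+o(1)\}.\tag{11}$$
For $k\le K-2$ we have $S_{k+1}^2\sim2x_{k+1}S_k$ and $g_{k+1}=2g_k$. Hence Lemma C1 gives
$$\begin{aligned}&\mathrm E\big[B(Z_{k+1})S_{k+1}^{-g_{k+1}}e^{-b_k(x_{k+1},m_k)};\ 1/\Lambda\le x_{k+1}\le\Lambda\ \big|\ \mathcal F_k\big]\\&\qquad=B(Z_k)S_k^{-g_k}\Big\{\int_{1/\Lambda}^\Lambda(2x)^{-g_k}\varphi(x-m_k)e^{-b_k(x,m_k)}dx+o(1)\Big\}.\end{aligned}\tag{12}$$
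Finally, $B(y)\varphi(y)\sim z\varphi(z)/y$ on the regular range, so
$$\mathrm E\big[B(Z_1)S_1^{-\gamma_K};\ 1/\Lambda\le R_1/z^2\le\Lambda\big]\sim\tau\int_{1/\Lambda}^\Lambda(e^{2\omega}-1)^{-\gamma_K/2}d\omega.\tag{13}$$

Apply (11)–(13) first with all $b_k=0$. They show that regular histories with some $|m_k|>\Lambda'$ contribute a fraction of $\tau$ that vanishes as $\Lambda'\to\infty$.

*Step 3: the offset.* Consider a regular history with all $|m_k|\le\Lambda'$. We have
$$r_k=R_k-m_kS_k+r_{k+1},\qquad S_k=o(R_k).$$
Backward induction from $r_K=0$ gives $r_k-R_k=O(S_k)$, hence $r_k\sim R_k$ and $s_k\sim S_k$. By (3), $s_k\xi_k=r_k-R_k+O(1)$. Therefore $U_{k+1}-\xi_k=m_k+o(1)$ for $k\le K-1$, and $U_{k+1}=x_{k+1}+o(1)$ for $k\le K-2$. It follows that
$$\Theta=\sum_{k=1}^{K-2}b_k(x_{k+1},m_k)+b_{K-1}(m_{K-1})+o(1).$$
Apart from the error term, the right side is $\mathcal F_{K-1}$-measurable. Rejection means $\zeta\ge\Theta$, so (11)–(13) yield the upper bound.

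If all $b_k$ vanish, use the rule with $N_1\ge z^4$, $m_{K-1}=0$ and constant $m_k$ that maximise the other integrals. Rounding sample sizes up changes each $m_k$ by $o(1)$. Then (11)–(13) give the matching lower bound. ∎

### C.3 The optimal offsets

**Lemma C2.** *For $0<\gamma<1$ and $\varepsilon>0$ there is a bounded continuous function $b$ on $[0,\infty)\times\mathbb R$ such that*
$$\sup_{x\ge0}\mathrm Eb(x,x-\xi)\le\varepsilon,\qquad\sup_m\int_0^\infty x^{-\gamma}\varphi(x-m)e^{-b(x,m)}dx\le\kappa^*(\gamma)+\varepsilon .$$

*Proof.* Put $\lambda=\kappa^*(\gamma)+\varepsilon/2$ and choose $x_0$ with $x_0^{-\gamma}\le\varepsilon/2$. The operator
$$\mathcal Tp(m)=\int_0^{x_0+1}x^{-\gamma}\varphi(x-m)e^{\mathrm E\log p(x-\xi)}dx$$
is monotone. It satisfies $\int\mathcal Tp\le\kappa^*\int p$ on positive multiples of elements of $\mathcal N$.

The iterates $p_0=\eta$, $p_{j+1}=\eta+\mathcal Tp_j/\lambda$ are such multiples. They increase, and their integrals are at most $\lambda/(\lambda-\kappa^*)$. By monotone convergence, their limit satisfies $p=\eta+\mathcal Tp/\lambda$. Here $\mathcal Tp$ is the convolution of $\varphi$ with an integrable function, so $p$ is bounded and continuous.

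Let $b_0(x,m)=\log p(m)-\mathrm E\log p(x-\xi)$. Then $\mathrm Eb_0(x,x-\xi)=0$ and
$$\int_0^{x_0+1}x^{-\gamma}\varphi(x-m)e^{-b_0(x,m)}dx=\mathcal Tp(m)/p(m)\le\lambda .$$
Take $b=\chi(x)\max(b_0,-A)$, where $\chi$ decreases continuously from 1 on $[0,x_0]$ to 0 on $[x_0+1,\infty)$. Then $b$ is bounded, and $e^{-b}\le e^{-b_0}1_{x\le x_0+1}+1_{x>x_0}$. This gives the second bound. The first holds for large $A$, because $p\ge\eta$. ∎

For the last stage take $b(m)=\max\{(1-m^2)/2,-A\}$. Then $\varphi(m)e^{-b(m)}\le(2\pi e)^{-1/2}$, and $\mathrm Eb(\xi)\le\varepsilon$ for large $A$.

## D Proofs of the theorems

*Proof of Theorem 1.* Part (b) is Proposition C with all $b_k=0$.

In part (a), bounded ranges of $z$ are absorbed into the constants, since $M_K\ge1/2$ and $\bar\Phi(z)\le T_K(z)\le1$. The upper bound is Proposition A. The test that rejects when $Z_K\ge z$ is flexible of level $T_K(z)$ and has power $1/2$ at $\mu=z$. So Proposition B(a) gives the lower bound for $K\le e^{2z}$.

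For larger $K$, form $\lfloor K/K_0\rfloor$ blocks of $K_0=\lfloor e^z\rfloor$ analyses. The proof in B.2 uses a single rule whose first sample size can be arbitrarily large. In each block, apply this rule to fresh observations with critical value $z+1/z$. Choose its first sample size so large, given the past, that success for the fresh data implies a pooled $z$-value of at least $z$.

Each block then succeeds with conditional probability at least $p=cM_{K_0}(z)\bar\Phi(z)$. Hence $T_K(z)\ge1-(1-p)^{\lfloor K/K_0\rfloor}$. The bound follows from $M_K\le Kz^2\log z\le C(K/K_0)M_{K_0}$. ∎

*Proof of Theorem 2(a).* Define $z_*$ by $M_K(v)\bar\Phi(z_*)=\alpha$. Since $|\log M_K(v)|=O(v)$, we have
$$z_*=v+O(1),\qquad z_*^2=v^2+2\log M_K(v)+O(1).$$
For fixed $t$, $M_K(z_*+t/v)\asymp M_K(v)$ with constants free of $t$, and $\bar\Phi(z_*+t/v)\sim e^{-t}\bar\Phi(z_*)$.

Take $t$ to be a large constant. By Theorem 1(a), the $z$-test with critical value $z_*+t/v$ is flexible of level $\alpha$. By Proposition B(a), no such test has power $1-\beta$ at $z_*-t/v+u$. Thus $\mu_K=z_*+u+O(1/v)$, and squaring gives the expansion.

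Now take any rule with $N_K\ge t_0=\mu^2/\delta^2$. The $z$-test with critical value $z$ rejects whenever $W$ stays above the tangent to $t\mapsto z\sqrt t$ at $t_0$ for all $t\ge t_0$. Given $W(t_0)/\sqrt{t_0}=z+x$ with $x>0$, this has probability $1-e^{-(2\mu-z)x}$. The power is therefore at least
$$\Phi(\mu-z)-\frac1{\sqrt{2\pi}\,(2\mu-z)},$$
which is at least $1-\beta$ for $\mu=z+u+C/z$. ∎

*Proof of Theorem 2(b).* Define $z_*$ by $C_K^*v^{2-\gamma_K}\bar\Phi(z_*)=\alpha$. Then $z_*-v\to0$ and
$$z_*^2=v^2+2\log(C_K^*v^{2-\gamma_K})+o(1).$$
Proposition B(b) gives $\mu_K\ge z_*+u-o(1/v)$.

For the converse, take the offsets of C.3 with $\gamma=g_k$. Add nonnegative constants with sum $c_0$ to make them nonnegative. By Proposition C, the test (9) has maximum T1E rate at most $\{1+O(\varepsilon)+o(1)\}e^{-c_0}C_K^*\tau$. It is therefore flexible of level $\alpha$ for $z=z_*+(C\varepsilon-c_0)/v$ and small $\alpha$.

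For a prespecified schedule, $\Theta$ is bounded, independent of $Z_K$, and has mean at most $c_0+K\varepsilon$. Put $\mu=z+u+\{c_0+(K+1)\varepsilon\}/z$. If $\delta\sqrt{n_K}\ge\mu$, the power is at least
$$\mathrm E\,\Phi(\mu-z-\Theta/z)\ge\Phi(u)+\varepsilon\varphi(u)/z-O(z^{-2})\ge1-\beta .$$
Since $\varepsilon$ is arbitrary, $\mu_K=z_*+u+o(1/v)$, and squaring gives the result. The formula for the corrected $z$-test follows in the same way from Theorem 1(b). ∎
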